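\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Ex}{\mathrm{Ex}}

\title{The spectral radius of graphs with no $k$ intersecting triangles when $k$ grows with the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-fan $F_k$ is formed by $k$ triangles sharing a single vertex. Cioab\u{a}, Feng, Tait and Zhang proved that, for fixed $k$ and large $n$, an $F_k$-free graph of order $n$ with maximum spectral radius also has the maximum number of edges. We determine the unique $F_k$-free graph with maximum spectral radius whenever $k\ge2$ and $n\ge 36k$, and in the whole range $n\ge 4k$ once $n$ exceeds an absolute constant. The bound $4k$ is sharp for odd $k$. As a consequence, for $k\ge 11$ the least order from which the theorem of Cioab\u{a}, Feng, Tait and Zhang holds is exactly $4k^2-2k-3$ if $k$ is odd and $4k^2-4k-3$ if $k$ is even.
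\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $e(G)$, $\Delta(G)$ and $\nu(G)$ for its number of edges, maximum degree and matching number. The neighborhood and degree of a vertex $v$ are $N(v)$ and $d(v)$. The \emph{spectral radius} $\lambda(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. The join of a graph $H$ with an independent set of size $b$ is denoted by $H\vee\overline{K}_b$.

The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free graph of order $n$, and $\Ex(n,F)$ is the set of graphs attaining it. Its spectral analogue, developed by Nikiforov (see \cite{Nik}), asks for the largest spectral radius of such a graph. We study this question for the \emph{$k$-fan}, or friendship graph, $F_k=K_1\vee kK_2$. Put
\[
f_k=\begin{cases}k^2-k&\text{if $k$ is odd},\\ k^2-\frac32k&\text{if $k$ is even}.\end{cases}
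\]
Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} proved that $\ex(n,F_k)=\lfloor n^2/4\rfloor+f_k$ for $n\ge 50k^2$, and conjectured that $n\ge4k$ suffices. This was proved in a recent preprint of Chen and Lin. We quote the following from their Theorem~1 and their inequality~(14).

\begin{theorem}[Chen and Lin \cite{CL}]\label{CL}
If $n\ge4k$, then $\ex(n,F_k)=\lfloor n^2/4\rfloor+f_k$. If $k\ge5$, then for every $n$,
\[
\ex(n,F_k)\le \lfloor n^2/4\rfloor+f_k+\max\{3k-n,0\}.
\]
\end{theorem}

Our starting point is the following spectral result.

\begin{theorem}[Cioab\u{a}, Feng, Tait and Zhang \cite{CFTZ}]\label{CFTZ}
For fixed $k$ and sufficiently large $n$, every $F_k$-free graph of order $n$ with maximum spectral radius belongs to $\Ex(n,F_k)$.
\end{theorem}

Zhai, Liu and Xue \cite{ZLX} identified the unique extremal graph, again for sufficiently large $n$. Theorem~\ref{CFTZ} was extended to wide classes of fixed forbidden graphs by Wang, Kang and Xue \cite{WKX} and by Byrne \cite{Byrne}. Less is known about how large $n$ must be. The proof in \cite{CFTZ} rests on the triangle removal lemma. Li, Feng and Peng \cite{LFP} avoided that lemma and obtained an explicit bound of order $k^4$. Li, Lu and Peng \cite{LLP} settled the case $k=2$ for all $n\ge7$.

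We solve the spectral problem in the range $n\ge4k$, apart from finitely many pairs $(n,k)$. To describe the answer, let $H_k=2K_k$ for odd $k$. For even $k$, let $H_k$ be the following graph from \cite{ZLX}. Take disjoint cliques $\{w\}\cup N$ and $M$ with $|N|=k-2$ and $|M|=k$. Delete from $M$ the edges of a star with $k/2-1$ leaves, join its center to half of $N$, and match its leaves to the other half. Then $w$ has degree $k-2$ and all other degrees are $k-1$. In both cases $e(H_k)=f_k$. Let $h_k\in\{2k-1,2k\}$ be the order of $H_k$, and for $1\le b\le n-h_k$ let
\[
G_{n,k}(b)=\bigl(H_k\cup\overline{K}_{n-h_k-b}\bigr)\vee\overline{K}_b .
\]
For a graph $H$ and $\mu>\Delta(H)$, define
\[
c_H(\mu)=\sum_{j\ge1}\mu^{-j}\,\one\tp A(H)^j\one ,
\]
and write $c_k$ for $c_{H_k}$. For odd $k$ this is simply $c_k(\mu)=2k(k-1)/(\mu-k+1)$. Our main result is as follows.

\begin{theorem}\label{main}
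There is an absolute constant $n_0$ with the following property. Let $k\ge2$ and $n\ge4k$, and suppose that $n\ge36k$ or $n\ge n_0$. Then the unique $F_k$-free graph of order $n$ with maximum spectral radius is $G_{n,k}(b^*)$, where $b^*$ is the least integer $b\ge n/2$ such that
\[
b=n-h_k\qquad\text{or}\qquad c_k\bigl(\sqrt{b^2+b}\,\bigr)<2b+1-n .
\]
\end{theorem}

The extremal graph need not be balanced. For example, when $n=5k$ and $k$ is large, its two sides have about $2k$ and $3k$ vertices. Thus Theorem~\ref{CFTZ} does not extend to linear $n$, and we can say exactly where it begins to hold.

\begin{theorem}\label{threshold}
Let $n,k$ be as in Theorem~\ref{main}, with $n\ge4k+2$. The $F_k$-free graph of order $n$ with maximum spectral radius belongs to $\Ex(n,F_k)$ if and only if
\[
n\ge\begin{cases}4f_k+2k-2&\text{for even $n$},\\ 2f_k+2k-3&\text{for odd $n$}.\end{cases}
\]
In particular, for $k\ge11$, the least $N$ such that the conclusion of Theorem~\ref{CFTZ} holds for all $n\ge N$ is $4k^2-2k-3$ if $k$ is odd and $4k^2-4k-3$ if $k$ is even.
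\end{theorem}

The bound $4k$ in Theorem~\ref{main} cannot be lowered for odd $k$. Indeed, let $n=4k-1$ and let $R$ be any $(k-1)$-regular graph of order $2k-1$. By Lemma~\ref{join} below, the best of the graphs $G_{n,k}(b)$ is $G_{n,k}(2k-1)$, and the non-isomorphic $F_k$-free graph $R\vee\overline{K}_{2k}$ has the same spectral radius.

The case $n\ge36k$ of Theorem~\ref{main} does not use Theorem~\ref{CL}. The case $n<36k$ uses it together with a compactness argument, and we do not compute $n_0$. The finitely many pairs with $4k\le n<\min\{36k,n_0\}$ are not settled here.

\section{Some Lemmas}

Throughout, $k\ge2$, $r=k-1$, $f=f_k$ and $h=h_k$. Note that $f\ge r^2$ and $2kr\le 2f+k$. For a vector $x$ and a set $Z$ of vertices, let $x(Z)=\sum_{u\in Z}x_u$. We write $s_+=\max\{s,0\}$.

\begin{theorem}[Tutte--Berge formula \cite{Berge}]
Every graph $H$ has a set $X$ of vertices, called a barrier, such that $\nu(H)=|X|+\sum_C\lfloor |C|/2\rfloor$, where $C$ runs over the components of $H-X$.
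\end{theorem}

A graph $G$ is $F_k$-free exactly when $\nu(G[N(z)])\le r$ for every vertex $z$. In that case, let $X$ be a barrier of $G[N(z)]$ and let $t=r-|X|$. The components $C$ of $G[N(z)]-X$ satisfy
\begin{equation}\label{barrier}
\sum_C(|C|-1)\le 2t .
\end{equation}
Taking one vertex from each component gives an independent set $I_z\subseteq N(z)$ with $|N(z)\setminus I_z|\le 2r$.

Call a graph $H$ \emph{admissible} if $\Delta(H)\le r$ and $\nu(H)\le r$. The graph $H_k$ is admissible, and Abbott, Hanson and Sauer \cite{AHS} proved that every admissible graph has at most $f$ edges. If $H$ is admissible and has at least one vertex, and $b\ge1$, we call $H\vee\overline{K}_b$ an \emph{admissible join}. Such a graph is $F_k$-free, since each neighborhood either induces $H$ or has a vertex cover of size at most $r$.

The next estimate is essentially from \cite{EFGG}; see also \cite{CL}.

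\begin{lemma}\label{degsum}
If $\Delta(H)\le r$ and $0\le j\le r$, then
$\sum_u\min\{d(u),j\}\le \nu(H)\max\{r+j,\,2j+2\}$.
In particular, $\sum_u d(u)\le2k\nu(H)$.
\end{lemma}

\begin{proof}
Let $X$ be a barrier. In $H-X$, a component $C$ with $q=\lfloor|C|/2\rfloor$ contributes at most $(2q+1)\min\{2q,j\}\le q(2j+2)$ to the sum. Restoring a vertex of $X$ adds at most $r+j$.
\end{proof}

The following is a form of a special case of Zhang's walk formula \cite{Zhang}.

\begin{lemma}\label{join}
Let $H\vee\overline{K}_b$ be an admissible join, where $H$ has order $a$, and let $\mu>r$. Then $\mu-\lambda(H\vee\overline{K}_b)$ has the same sign as $\mu^2-b(a+c_H(\mu))$.
\end{lemma}

\begin{proof}
Let $y=\sum_{j\ge0}\mu^{-j}A(H)^j\one$, so that $\mu y=\mu\one+A(H)y$ and $\one\tp y=a+c_H(\mu)$. Extend $y$ by the value $\mu/b$ on $\overline{K}_b$. Multiplying by $\mu I-A(H\vee\overline{K}_b)$ gives $0$ on $H$ and $\mu^2/b-a-c_H(\mu)$ on $\overline{K}_b$. Now take the inner product with the Perron vector.
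\end{proof}

We need to know that $H_k$ is the best admissible graph even when $\mu$ is only a small multiple of $k$.

\begin{lemma}\label{best}
{\rm(i)} For $\mu>r$ we have $2f-\frac{r-1}{\mu-r}\le(\mu-r)c_k(\mu)\le 2f$, with equality on the right if $k$ is odd.

{\rm(ii)} Suppose that $\mu\ge5k/2$, and that $\mu\ge18k$ if $k\le14$. Then $c_H(\mu)\le c_k(\mu)$ for every admissible $H$, with equality only if $H$ and $H_k$ are isomorphic up to isolated vertices.
\end{lemma}

\begin{proof}
Let $H$ be admissible and let $y$ be as in Lemma~\ref{join}. Since $1\le y_u\le\mu/(\mu-r)$ and $\mu(y-\one)=A(H)y$, we have
\begin{equation}\label{loss}
\frac{d(u)}{\mu}\le y_u-1\le\frac{d(u)}{\mu-r},\qquad
(\mu-r)c_H(\mu)=2e(H)-\sum_u(r-d(u))(y_u-1).
\end{equation}
This gives (i). Part (ii) is trivial for $k=2$. Let $k\ge3$, and suppose that $H$ has no isolated vertices and $c_H(\mu)\ge c_k(\mu)$. By (i) and \eqref{loss}, $e(H)=f$.

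Let $k$ be odd. By \eqref{loss}, $H$ is $r$-regular, so it has $2k$ vertices. Take a barrier $X$. At most $r|X|$ edges meet $X$. A component $C$ of $H-X$ has at most $r\lfloor|C|/2\rfloor$ edges, unless $|C|$ is odd and at least $k$, when it may have $r/2$ more. As $e(H)=r^2+r$, there are two components of the latter kind, and so $H=2K_k$.

Let $k$ be even. Then $H$ has at least $\lceil 2f/r\rceil=2k-1$ vertices. If it has more, then $\sum_u(r-d(u))\ge k$, so at least two vertices have $0<d(u)<r$. The last sum in \eqref{loss} is then at least $2(r-1)/\mu>(r-1)/(\mu-r)$, contrary to (i). Hence $H$ has $2k-1$ vertices, one vertex $w$ has degree $r-1$, and the others have degree $r$. It remains to show that $H_k$ uniquely minimizes $y_w$ among such graphs.

Put $D=k/2-1$, $N=N(w)$ and $M=V(H)\setminus(N\cup\{w\})$. Let $B=A(H-w)$, $Q=\mu I-B$ and $\Theta=\one_N\tp Q^{-1}\one_N$. On $H-w$ we have $Qy=\mu\one+y_w\one_N$ and $Q\one=(\mu-r)\one+\one_N$. Together with $\mu(y_w-1)=y(N)$, these give
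\[
y_w=\frac{\mu}{\mu-r}\Bigl(1-\frac1{\mu-\Theta}\Bigr),
\]
where $\Theta\le|N|/(\mu-r)<1$. Thus we must maximize $\Theta$.

Let $R_N$ and $R_M$ be the complements of $H[N]$ and $H[M]$, and let $p=e(R_N)$. A vertex $u\in N$ has $1+d_{R_N}(u)$ neighbors in $M$, and a vertex $v\in M$ has $d_{R_M}(v)$ neighbors in $N$. Hence $e(R_M)=D+p$, and $H\cong H_k$ exactly when $p=0$ and the edges of $R_M$ form a star. Define a vector $s$ by $s_u=d_{R_N}(u)$ on $N$ and $s_v=-d_{R_M}(v)$ on $M$. With $\ell=\mu-r+2$ we have $Q\one_N=\ell\one_N+s$, whence
\[
\Theta=\frac{|N|}{\ell}+\frac{\Omega}{\ell^2},\qquad\text{where}\quad \Omega=s\tp Q^{-1}s-2p .
\]
The entries of $B^j$ are at most $r^{j-1}$ for $j\ge1$, so those of $Q^{-1}-I/\mu$ lie between $0$ and $1/(\mu(\mu-r))$. Therefore $\Omega(H_k)\ge D(D+1)/\mu$, and in general
\begin{equation}\label{Omega}
\Omega\le\frac{\|s\|^2}{\mu}+\frac{4p^2+4(D+p)^2}{\mu(\mu-r)}-2p .
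\end{equation}
We also use that a graph with $e$ edges and $q$ pairs of disjoint edges has sum of squared degrees $e(e+1)-2q$.

\textbf{Case 1:} $p\ge2D$. Let $\phi=Q^{-1}\one_N$. Then $\phi\ge1/\mu$ on $N$. Since $Q\one\ge(\ell-1)\one_N$, we have $\phi\le1/(\ell-1)$ everywhere, and hence $\phi\le r/(\mu(\ell-1))$ on $M$. As $\ell\ge k$, the vector $Q^{-1}s=\one_N-\ell\phi$ is at most $k/\mu$ on $N$ and at least $-k/\mu$ on $M$. Thus $\Omega\le\frac25(4p+2D)-2p\le0<\Omega(H_k)$.

\textbf{Case 2:} $1\le p\le2D-1$. Here
\[
\|s\|^2\le p(p+1)+(D+p)(D+p+1)\le D(D+1)+6pD .
\]
Since $1\le p\le D^2$, we have $p^2\le(D+p)^2\le p(D+1)^2$. Also $\mu\ge5(D+1)$ and $\mu-r\ge3D+4$. By \eqref{Omega}, $\Omega-\Omega(H_k)\le(\frac65+\frac8{15}-2)p<0$.

\textbf{Case 3:} $p=0$, and the edges of $R_M$ form neither a star nor a triangle. Then $R_M$ has $q\ge\max\{1,D-3\}$ pairs of disjoint edges. Indeed, if its maximum degree $\Delta$ is at most $2$, each edge is disjoint from at least $D-3$ others, and otherwise $q\ge(D-\Delta)(\Delta-2)\ge D-3$. By \eqref{Omega}, $\Omega<\Omega(H_k)$ provided that $q(\mu-r)>2D^2$. For $D\ge7$ this follows from $(D-3)(3D+4)>2D^2$, and for $D\le6$ from $\mu\ge18k$.

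\textbf{Case 4:} $p=0$, and the edges of $R_M$ form a triangle. Then $k=8$ and $\mu\ge144$. We have
\[
\mu^2\Omega=\mu\|s\|^2+s\tp Bs+(Bs)\tp Q^{-1}Bs .
\]
For the star, this is at least $12\mu+6$. For the triangle, $s\tp Bs=0$, so it is at most $12\mu+49\cdot12/(\mu-7)<12\mu+6$.
\end{proof}

Our main tool for $n<36k$ is a weighted version of Theorem~\ref{CL}, in the spirit of the Motzkin--Straus inequality \cite{MS}.

\begin{lemma}\label{weighted}
Let $k\ge5$ and let $G$ be an $F_k$-free graph on a set $V$ of $n\ge4k$ vertices. Let $y\in[0,1]^V$, and let $L$ be a set of $2k$ vertices carrying the largest entries of $y$. Then
\[
y\tp A(G)y\le\frac12y(V)^2+k\sum_{u\in L}y_u^2+2n .
\]
\end{lemma}

\begin{proof}
Let $\tau=\min_{u\in L}y_u$. Among the vectors $p$ with $0\le p\le y$, choose one maximizing
\[
\Phi(p)=p\tp A(G)p-\frac12p(V)^2-k\sum_u(p_u^2-\tau^2)_+ .
\]
It suffices to show that $\Phi(p)\le2k^2\tau^2+2n$. Taking left derivatives gives
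\begin{equation}\label{KKT}
p(N(u))\ge\tfrac12p(V)\quad\text{if }p_u>0,\qquad\quad
p(N(u))\ge\tfrac12p(V)+kp_u\quad\text{if }p_u>\tau .
\end{equation}

Suppose that the largest entry $p_z$ exceeds $\tau$, and restrict $G$ to the support of $p$. Let $X$ and $t$ be as in \eqref{barrier}, and let $T=N(z)\setminus X$. By \eqref{KKT}, $p(N(z))\ge2kp_z$, so $|T|\ge2k-r+t>2t+1$. By \eqref{barrier}, $G[T]$ has at least two components, and one of them has at most $t+1$ vertices. Also $p(T)\ge\frac12p(V)+(t+1)p_z$ by \eqref{KKT}. A vertex $v$ of that component therefore satisfies
\[
p(N(v))\le p(V)-p(T)+tp_z<\tfrac12p(V),
\]
contrary to \eqref{KKT}.

Hence all entries of $p$ are at most $\tau$, and we may assume $\tau>0$. Form a random set $Z$ by including each $u$ independently with probability $p_u/\tau$. By Theorem~\ref{CL},
\[
\frac{p\tp A(G)p}{\tau^2}=2\,\mathbb{E}\,e(G[Z])\le\frac12\mathbb{E}|Z|^2+2f+6k\le\frac{p(V)^2}{2\tau^2}+\frac n8+2k^2+4k .
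\]
Since $\tau\le1$ and $n\ge4k$, the required bound follows.
\end{proof}

\section{The Proof of Theorem \ref{main}}

We take $n_0\ge36\cdot14$, so that $n\ge36k$ whenever $k\le14$. Let $G$ be an $F_k$-free graph on a set $V$ of $n$ vertices with maximum spectral radius $\lambda$. Adding a bridge creates no triangle, so $G$ is connected. Let $x$ be its Perron vector, scaled so that its largest entry is $x_z=1$, and put $c=c_k(\lambda)$.

Comparing $G$ with $G_{n,k}(b')$ and with $K_{r,r}\vee\overline{K}_{n-2r}$, we obtain from Lemma~\ref{join} that
\begin{gather}
\lambda^2\ge b'(n-b'+c)\qquad\text{for all integers }1\le b'\le n-h,\label{low}\\
\lambda(\lambda-r)\ge2r(n-2r)\ge4k^2-4.\label{low2}
\end{gather}
The graph $G_{n,k}(\lceil n/2\rceil)$ has more than $n^2/4$ edges, so $\lambda>n/2$. For $k\ge15$, \eqref{low2} gives $\lambda\ge5k/2$. Thus Lemma~\ref{best}(ii) applies with $\mu=\lambda$. Taking $b'=n-h$ in \eqref{low} and using Lemma~\ref{best}(i), we also get
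\begin{equation}\label{low3}
\lambda(\lambda-r)\ge\begin{cases}h(n-h)&\text{if $k$ is odd},\\[1mm]
h(n-h)-\dfrac{n-h}{\lambda-r}>h(n-h)-2&\text{if $k$ is even}.\end{cases}
\end{equation}

The main task is to show that $G$ is an admissible join. We proceed in the following steps.
\begin{itemize}
\item For any partition of $V$, we express $\lambda$ through the edges inside the parts and the non-edges between them.
\item For $n\ge36k$, we find a partition with small internal degrees, and show that one of its parts is independent.
\item For $n<36k$ and large $k$, we find the approximate shape of $G$ from Lemma~\ref{weighted}. We then obtain its exact shape by applying Theorem~\ref{CL} to a random induced subgraph.
\item Finally, we optimize over admissible joins.
\end{itemize}

The first lemma uses the vertex replacement from \cite{CFTZ}.

\begin{lemma}\label{min}
If $I$ is an independent set, then $x_u\ge x(I)/(\lambda+1)$ for every $u\in V$. In particular, $d(u)\ge\lambda x_u>\lambda-2k$.
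\end{lemma}

\begin{proof}
Replace the edges at $u$ by all edges from $u$ to $I\setminus\{u\}$. The new graph is $F_k$-free, so the Rayleigh quotient of $x$ does not increase. Hence $x(I)-x_u\le\lambda x_u$. For the last assertion, use $x(I_z)\ge\lambda-2r$.
\end{proof}

For a partition $V=S\cup T$ into nonempty sets, we write
\[
a=|S|,\quad b=|T|,\quad \alpha=x(S),\quad\beta=x(T),\quad\kappa=\lambda/b,\quad \Xi=(\lambda^2/b-a)\beta .
\]
Let $p_u$ be the number of neighbors of $u$ in its own part, and $m_u$ the number of its non-neighbors in the other part. Summing the eigenvalue equations over each part gives
\begin{equation}\label{sums}
\lambda\alpha=a\beta-\sum_{v\in T}m_vx_v+\sum_{u\in S}p_ux_u,\qquad
\lambda\beta=\sum_{u\in S}(b-m_u)x_u+\sum_{v\in T}p_vx_v .
\end{equation}
Adding $\kappa$ times the second equation to the first, we find
\begin{equation}\label{Xi}
\Xi=\sum_{u\in S}x_u(p_u-\kappa m_u)+\sum_{v\in T}x_v(\kappa p_v-m_v).
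\end{equation}

\subsection{The range $n\ge36k$}

The local condition in the next lemma goes back to \cite{EFGG}.

\begin{lemma}\label{partition}
If $n\ge36k$, there is a partition $V=S\cup T$ with $z\in S$, $a>15k$ and $\lambda-2k<b<\lambda+3k$, such that $p_u\le r$ for all $u$ and
\begin{equation}\label{local}
m_u\ge p_u+\nu_T-r\quad(u\in S),\qquad m_v\ge p_v+\nu_S-r\quad(v\in T),
\end{equation}
where $\nu_S=\nu(G[S])$ and $\nu_T=\nu(G[T])$.
\end{lemma}

\begin{proof}
All degrees exceed $n/2-2k$. Let $I=I_z$, and let $J=I_v$ for some $v\in I$. These are disjoint independent sets with $\lambda-2k<|I|<n/2+2k$ and $|J|>n/2-4k$. Let $T$ be the set of vertices with at most $r$ neighbors in $I$, and let $S=V\setminus T$. Then $I\subseteq T$ and $z\in S$.

A vertex of $J$ has fewer than $6k$ non-neighbors outside $J$, so $J\subseteq S$. A vertex of $T$ is adjacent to all but at most $5k$ vertices of $V\setminus I$. Hence any two vertices of $T$ have more than $n/2-14k$ common neighbors in $J$.

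A vertex of $I$ has fewer than $4k$ non-neighbors outside $I$. If $u\in S$ had $5k$ neighbors outside $I$, we could greedily match $k$ of its neighbors in $I$ to them, and find an $F_k$. So $u$ has more than $n/2-7k$ neighbors in $I$. Hence any two vertices of $S$ have more than $n/2-16k$ common neighbors in $I$.

Thus any two vertices in the same part have at least $2k$ common neighbors in the other. Suppose that a vertex $u$ has $j\le k$ neighbors in its own part, and that its neighbors in the other part span $k-j$ disjoint edges. We can then extend these edges greedily to a matching of size $k$ in $N(u)$, which is impossible. This gives $p_u\le r$. It also gives \eqref{local}, since deleting $m_u$ vertices lowers a matching number by at most $m_u$. Finally, $b\ge|I|$, and the degree of a vertex of $T$ shows that $a>n/2-3k$.
\end{proof}

\begin{lemma}\label{large}
If $n\ge36k$, then $G$ is an admissible join.
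\end{lemma}

\begin{proof}
Take the partition of Lemma~\ref{partition}. Put $\theta=1-2k/\lambda$, $\varepsilon=|\kappa-1|$ and $\nu=\min\{\nu_T,r\}$. As $\lambda>18k$, we have $\theta\ge8/9$, $\varepsilon\le1/7$ and $b\ge\theta\lambda$. By Lemma~\ref{min}, all entries of $x$ are at least $\theta$.

We first bound $\Xi$ from below. Since $c<k$, we may take $b'$ in \eqref{low} to be an integer nearest to $(n+c)/2$. This gives $\lambda^2\ge((n+c)^2-1)/4$, so $n+c\le2\lambda+1/(4\lambda)$. Therefore
\[
\Xi\ge\Bigl(c+\frac{(\lambda-b)^2}{b}-\frac1{4\lambda}\Bigr)\beta\ge c\beta+\theta\varepsilon^2b^2-\frac12 .
\]
The eigenvalue equation at $z$ gives $\lambda\le\beta-\theta m_z+p_z$. By \eqref{local},
\[
\beta-(\lambda-r)\ge\theta(m_z+r-p_z)\ge\theta\nu .
\]
Moreover, $c(\lambda-r)>2f-\frac12$ and $c\ge2f/\lambda\ge k^2/(2\lambda)$. Using the AM--GM inequality and $\nu\le k$, we obtain
\begin{equation}\label{Xilow}
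\Xi>2f-1+\theta(c\nu+\varepsilon^2b^2)\ge2f-1+\theta^2\sqrt{2\lambda/k}\;\varepsilon k\nu\ge2f-1+4\varepsilon k\nu .
\end{equation}

\textbf{Claim 1:} $\nu_S\le r$ and $\nu_T\le r$.

Let $i_S=(\nu_S-r)_+$, $i_T=(\nu_T-r)_+$ and $i=i_S+i_T$. We use \eqref{local}, Lemma~\ref{degsum}, and the fact that both $\kappa\theta a$ and $\theta b$ exceed $11k$. The first sum in \eqref{Xi} is at most $2k\nu_S$ if $i_T=0$, and at most $2\varepsilon k\nu_S-11ki_T$ otherwise. The second is at most $2(1+\varepsilon)k\nu_T$ if $i_S=0$, and at most $2\varepsilon k\nu_T-11ki_S$ otherwise. In each of the three cases with $i>0$, it follows that
\[
\Xi\le2kr+4\varepsilon k\nu-8ki\le 2f-7k+4\varepsilon k\nu ,
\]
contrary to \eqref{Xilow}.

\textbf{Claim 2:} $\nu_S=0$ or $\nu_T=0$.

Suppose not. As in the edge counts of \cite{EFGG,CL}, consider
\[
\Sigma=\sum_{u\in S}\min\{p_u,r-\nu_T\}+\sum_{v\in T}\min\{p_v,r-\nu_S\}.
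\]
If $\nu_S+\nu_T\le r$, or if one of $\nu_S,\nu_T$ equals $r$, then Lemma~\ref{degsum} gives $\Sigma\le2r^2$. Otherwise $\nu_S,\nu_T\ge2$, and the same lemma gives
\[
\Sigma\le\nu_S(2r-\nu_T)+\nu_T(2r-\nu_S)=2r^2-2(r-\nu_S)(r-\nu_T)\le2r^2 .
\]
Now $r^2\le f-1$ for $k\ge3$, while $\Sigma=0$ for $k=2$. So $\Sigma\le2f-2$ in all cases. By \eqref{local}, for $u\in S$ and $v\in T$,
\[
p_u-\kappa m_u\le\min\{p_u,r-\nu\}+\varepsilon(p_u-r+\nu)_+,\qquad
\kappa p_v-m_v\le\min\{p_v,r-\nu_S\}+\varepsilon p_v .
\]
The right sides are nonnegative, and $(p_u-r+\nu)_+\le p_u\nu/r$. By \eqref{Xi} and Lemma~\ref{degsum}, $\Xi\le\Sigma+4\varepsilon k\nu$, again contrary to \eqref{Xilow}.

By the two claims, $G$ is a spanning subgraph of an admissible join. Since $\lambda$ is maximum, $G$ equals that join.
\end{proof}

\subsection{The range $4k\le n<36k$}

In this subsection we consider a sequence of extremal graphs $G$ with $k\to\infty$ and $4k\le n<36k$. Asymptotic notation refers to this sequence. Let $X$ and $t$ be as in \eqref{barrier} for the vertex $z$, and use the partition
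\[
T=N(z)\setminus X,\qquad S=V\setminus T .
\]
Then $\beta\ge\lambda-r+t$, and the independent set $I=I_z$ contains all but at most $2t$ vertices of $T$. We pass to a subsequence along which $n,\lambda,a,b,\alpha,\beta,t$, divided by $k$, converge, and denote the limits by $\bar n,\bar\lambda$, and so on.

\begin{lemma}\label{stable}
We have $\bar t=0$ and $\bar\beta=\bar\lambda-1$, and one of the following holds:
\begin{itemize}
\item[\rm(i)] $\bar\lambda\ge3$, \ $\bar\alpha=\bar\lambda-1$, \ $\bar b=\bar\lambda$ \ and \ $\bar a=\bar\lambda-2/(\bar\lambda-1)$;
\item[\rm(ii)] $5/2\le\bar\lambda<3$, \ $\bar a=\bar\alpha=2$ \ and \ $\bar b=\bar\lambda(\bar\lambda-1)/2\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $v\in I$ lies in the component $C$ of $G[T]$, then $\lambda x_v\le\alpha+|C|-1$. By \eqref{barrier},
\begin{equation}\label{Ibound}
\sum_{v\in I}(x_v-\alpha/\lambda)_+\le2t/\lambda<1 .
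\end{equation}

For the rest of this proof we work only with limits, and omit the bars. For a polynomial $\phi$ of degree at most two, write $\int_Z\phi(x)=\lim k^{-1}\sum_{u\in Z}\phi(x_u)$, passing to a further subsequence if necessary. We say that $x=\rho$ on $Z$ if $\int_Z(x-\rho)^2=0$. Let $L$ be a set of $2k$ vertices with the largest entries of $x$, and put $W=\alpha+\beta$ and $U=W/2$. We know that
\begin{equation}\label{known}
\lambda\ge\tfrac52,\qquad \lambda(\lambda-1)\ge2(n-2),\qquad 0\le t\le1,\qquad \beta\ge\lambda-1+t,
\end{equation}
and that $\int_Ix\ge\lambda-1-t>0$.

Lemma~\ref{weighted} with $y=x$ gives $\lambda\int_Vx^2\le2U^2+\int_Lx^2$, that is,
\begin{equation}\label{S2}
2U^2\le\int_{V\setminus L}(2Ux-\lambda x^2)+\int_L\bigl(2Ux-(\lambda-1)x^2\bigr).
\end{equation}
The integrands are at most $U^2/\lambda$ and $U^2/(\lambda-1)$. Hence
\begin{equation}\label{universal}
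2\lambda\le n+\frac2{\lambda-1},
\end{equation}
with equality only if $x=U/\lambda$ on $V\setminus L$ and $x=U/(\lambda-1)$ on $L$.

Suppose first that $n\ge5$. Then $\lambda\ge3$ by \eqref{known}, so $n/2+1/(\lambda-1)\le n-2$. Letting $b'/k$ tend to $n/2+1/(\lambda-1)$ in \eqref{low} shows that equality holds in \eqref{universal}. Since $x\le1$ on $L$, we get $U\le\lambda-1\le\beta-t$. Since $x$ takes only the two values above, \eqref{Ibound} and $\int_Ix>0$ give $U\le\alpha$. But $\alpha+\beta=2U$, so $t=0$ and $\alpha=\beta=U=\lambda-1$. Now \eqref{Ibound} shows that $x=U/\lambda$ on $T$. Thus $b=\lambda$, and (i) holds.

Suppose from now on that $4\le n<5$. Then $\lambda<3$ by \eqref{universal}. If $\alpha\le\lambda$, then \eqref{Ibound} gives $\lambda\beta\le b\alpha+2t(\lambda-\alpha)$, and so
\begin{equation}\label{S1}
\lambda(\lambda-1)\le b\alpha+t(\lambda-2\alpha).
\end{equation}
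We claim that $\alpha\ge2$. Otherwise, since $b\le n-\alpha$ and $0\le t\le1$, the right side of \eqref{S1} is at most the larger of
\[
\alpha(n-\alpha)<2(n-2)\qquad\text{and}\qquad \alpha(n-2-\alpha)+\lambda\le\frac{\lambda^2(\lambda-1)^2}{16}+\lambda .
\]
Both are less than $\lambda(\lambda-1)$, by \eqref{known} and because $\lambda(\lambda-1)^2<16(\lambda-2)$ on $[5/2,3]$. This proves the claim. Consequently
\[
\omega:=W-\lambda-1\ge(\alpha-2)+t\ge0 .
\]

Next we claim that $W<4$. Otherwise $U\ge2>\lambda-1$, and the second integrand in \eqref{S2} is at most $2U-(\lambda-1)$ on $[0,1]$. With \eqref{known}, this gives
\[
(U-2)\bigl(4U-(\lambda-1)(U+2)\bigr)\le0 .
\]
The second factor is positive, so $U=2$ and equality holds throughout. Thus $x=1$ on $L$, $x=2/\lambda$ on $V\setminus L$, and $n-2=\lambda(\lambda-1)/2$. Then $W=\lambda+1<4$, a contradiction.

We now raise the total weight to $4$. Let $\tau=(4-W)/(n-W)\in(0,1]$ and $y=x+\tau(\one-x)$. Apply Lemma~\ref{weighted} to $y$, and discard the nonnegative term $\tau^2(\one-x)\tp A(G)(\one-x)$. This yields
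\begin{equation}\label{S3}
(1-2\tau)\lambda\int_Vx^2+2\tau\lambda W\le8+\int_Ly^2 .
\end{equation}
Put $\eta=(\lambda-1)(\lambda-2)/2$. By \eqref{known} we have $n-W\le\eta-\omega$, so
\begin{equation}\label{S4}
\tau\eta\ge3-\lambda-(1-\tau)\omega .
\end{equation}

\textbf{Case 1:} $\tau\ge1/2$. We have $\alpha<5-\lambda\le\lambda$, so \eqref{Ibound} gives
\[
\lambda\int_Vx(1-x)\ge(\lambda-1-t)(\lambda-\alpha)\ge2\eta-(\lambda-1)\omega .
\]
By \eqref{S3} and \eqref{S4},
\[
10\ge\lambda W+(2\tau-1)\bigl(2\eta-(\lambda-1)\omega\bigr)\ge10+\bigl(1-2(1-\tau)(3-\lambda)\bigr)\omega\ge10+\frac\omega2 .
\]

\textbf{Case 2:} $\tau<1/2$. On $V\setminus L$ we use $\lambda x^2\ge4x-4/\lambda$. On $L$ we use
\[
(1-2\tau)(\lambda x^2-4x)-y^2\ge(1-2\tau)(\lambda-4)-1 .
\]
To verify this, put $g=1-x$. The difference of the two sides is at least
\[
(1-2\tau)(g^2-2g)+2(1-\tau)g-g^2=2\tau g(1-g)\ge0 .
\]
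By \eqref{S3}, \eqref{known} and \eqref{S4}, it follows that
\[
8\ge(1-2\tau)(4W-6)-2+2\tau\lambda W\ge8+2\tau(\lambda-2)\omega .
\]

In both cases $\omega=0$. Hence $\alpha=2$, $t=0$ and $\beta=\lambda-1$. Now \eqref{S1} and \eqref{known} give $b\ge\lambda(\lambda-1)/2\ge n-2$, while $a\ge\alpha=2$. So (ii) holds.
\end{proof}

\begin{lemma}\label{small}
If $k$ is sufficiently large and $4k\le n<36k$, then $G$ is an admissible join.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples and apply Lemma~\ref{stable}. Let $\gamma=\beta-(\lambda-r)\ge t$, and let $m$ be the number of non-edges between $S$ and $T$. It suffices to prove that
\begin{equation}\label{goal}
k\gamma+m=O(1).
\end{equation}
Indeed, for large $k$ we then have $t=0$, so $T$ is independent. Also, at least $k$ vertices of $T$ are adjacent to all of $S$, which forces $G[S]$ to be admissible. By maximality $G$ is then an admissible join, a contradiction.

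By \eqref{barrier}, $\sum_{v\in T}p_v\le2t(2t+1)=o(k)\gamma$. The second equation in \eqref{sums} therefore gives $\lambda(\lambda-r)+\lambda\gamma\le ab-m+o(k)\gamma$. Put $j=a-h$. Since $ab-h(n-h)=j(b-h)$, \eqref{low3} implies for large $k$ that
\begin{equation}\label{E1}
k\gamma+m\le j(b-h)+2 .
\end{equation}
If $j\le0$, then $b\ge h$ and \eqref{goal} follows. So we may assume that $j\ge1$ throughout the sequence. By \eqref{low} with $b'=b$ and Lemma~\ref{best}(i),
\begin{equation}\label{E2}
\Xi\ge c\beta\ge2f+c\gamma-1 .
\end{equation}
Note that $c/k\to2/(\bar\lambda-1)>0$.

To bound $\Xi$ from above, let $Y=(a+\alpha)/2$ and $s=\min\{b,\lfloor Y\rfloor\}$. Choose a random set $S'\subseteq S$ of size $\lfloor Y\rfloor$ or $\lceil Y\rceil$ that contains each $u\in S$ with probability $(1+x_u)/2$. This is possible because the polytope $\{q\in[0,1]^S:\lfloor Y\rfloor\le q(S)\le\lceil Y\rceil\}$ has integral vertices. By the union bound, an edge $uu'$ of $G[S]$ lies in $S'$ with probability at least $(x_u+x_{u'})/2$. Independently, choose a uniformly random $s$-subset $T'$ of $T$.

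By Lemma~\ref{stable}, $|S'|+s\ge3k$ for large $k$. If $m'$ counts the non-edges between $S'$ and $T'$, then Theorem~\ref{CL} applied to $G[S'\cup T']$ gives
\[
e(G[S'])\le f+m'+\tfrac14(|S'|-s)^2 .
\]
Taking expectations, we obtain
\begin{equation}\label{E3}
\sum_{u\in S}p_ux_u\le2f+\frac Yb\sum_{u\in S}m_u(1+x_u)+\frac12+\frac12(a-b)_+^2 .
\end{equation}

Let $\theta=1-1/\bar\lambda$ and $\bar Y=(\bar a+\bar\alpha)/2<\bar\lambda$. By Lemmas~\ref{min} and \ref{stable}, all entries of $x$ are at least $\theta-o(1)$. When \eqref{E3} is substituted into \eqref{Xi}, a non-edge $uv$ with $u\in S$ and $v\in T$ contributes
\[
\frac Yb(1+x_u)-\kappa x_u-x_v\le\xi+o(1),\qquad\text{where}\quad
\xi=\frac{\bar Y(1+\theta)-(\bar\lambda+\bar b)\theta}{\bar b}.
\]
Hence
\begin{equation}\label{E4}
\Xi\le2f+(\xi+o(1))m+o(k)\gamma+\tfrac12+\tfrac12(a-b)_+^2 .
\end{equation}
If $\xi<0$ and $\bar a<\bar b$, then \eqref{goal} follows from \eqref{E2} and \eqref{E4}.

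In case (i) of Lemma~\ref{stable} we have $\bar a<\bar b$ and
\[
\xi=\frac1{2\bar\lambda^2}-\frac{1+\theta}{\bar\lambda(\bar\lambda-1)}<0 .
\]
In case (ii) we have $\bar b\xi=2-(\bar\lambda-2+\bar b)\theta$, which decreases as $\bar\lambda$ increases. It is negative for $\bar\lambda\ge2.8$, and then also $\bar a<\bar b$.

There remains case (ii) with $\bar\lambda<2.8$. Here $2\le\bar b<2.52$ and $\theta\ge0.6$, so $\xi\le1/4$. By \eqref{E1}, $m\le0.6kj$ for large $k$. Also $(a-b)_+\le2j$ and $(a-b)_+=o(k)$. So \eqref{E4} gives
\[
\Xi\le2f+0.2kj+o(k)\gamma .
\]
On the other hand, \eqref{low} with $b'=n-h=b+j$ gives $\lambda^2/b-a\ge c+j\bigl((h+c)/b-1\bigr)$, and
\[
\frac\beta k\Bigl(\frac{h+c}{b}-1\Bigr)\longrightarrow\frac4{\bar\lambda-1}-(\bar\lambda-1)>0.4 .
\]
Thus $\Xi\ge2f+c\gamma-1+0.4kj$. As $j\ge1$, the two bounds are incompatible for large $k$.
\end{proof}

It remains to compare the admissible joins.

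\begin{proof}[Proof of Theorem~\ref{main}]
Choose $n_0$ so large that Lemma~\ref{small} applies whenever $n_0\le n<36k$. By Lemmas~\ref{large} and \ref{small}, $G=H\vee\overline{K}_{n-a}$ for an admissible graph $H$ of some order $a$. By Lemma~\ref{join},
\[
\lambda^2=(n-a)(a+c_H(\lambda)).
\]
Suppose that $a\le h-1$. Since $c_H(\lambda)\le ar/(\lambda-r)$, we get
\[
\lambda(\lambda-r)\le a(n-a)\le h(n-h)-(n-2h+1).
\]
This contradicts \eqref{low3}, because $n-2h+1$ is at least $1$ for odd $k$ and at least $3$ for even $k$. Hence $a\ge h$, and \eqref{low} gives $c_H(\lambda)\ge c$. By Lemma~\ref{best}(ii), $G\cong G_{n,k}(b_1)$ with $b_1=n-a$. By \eqref{low}, $b_1$ maximizes $q(b)=b(n-b+c)$ over the integers $1\le b\le n-h$. As $c>0$, we have $b_1\ge n/2$.

Let $n/2\le b<n-h$, and put $\mu=\sqrt{b^2+b}$ and $\rho=2b+1-n$. The function $c_k$ is rational with rational coefficients, and $\mu$ is irrational with conjugate $-\mu$. The defining series converges at $\pm\mu$ and shows that $c_k(-\mu)<c_k(\mu)$. So $c_k(\mu)$ is irrational, and in particular $c_k(\mu)\ne\rho$.

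Recall that $c=c_k(\lambda)$ and that $c_k$ is decreasing. If $c\ge\rho$, then $\lambda^2\ge q(b)\ge\mu^2$, so $c_k(\mu)\ge\rho$. If $c\le\rho$, then $\lambda^2=q(b_1)\le b_1(2b+1-b_1)\le\mu^2$, so $c_k(\mu)\le\rho$. Hence $q(b+1)-q(b)=c-\rho$ is nonzero and has the sign of $c_k(\mu)-\rho$. Since $q$ is concave, $b_1=b^*$.
\end{proof}

\section{The Proof of Theorem \ref{threshold}}

The graph $G_{n,k}(b^*)$ has $b^*(n-b^*)+f$ edges. By Theorem~\ref{CL}, it belongs to $\Ex(n,F_k)$ exactly when $b^*=\lceil n/2\rceil$. Put $b=\lceil n/2\rceil$, $\mu=\sqrt{b^2+b}$ and $\rho=2b+1-n$, so that $\rho=1$ for even $n$ and $\rho=2$ for odd $n$. Since $n\ge4k+2$, we have $b<n-h$. Thus $b^*=b$ if and only if $c_k(\mu)<\rho$.

Let $b_0=r+2f/\rho$, which is an integer. If $b\ge b_0$, then Lemma~\ref{best}(i) gives $c_k(\mu)\le2f/(\mu-r)<\rho$. If $b<b_0$, then $\mu<b_0-\frac12$. As $f\ge r^2$, we have $(r-1)/(2f/\rho-\frac12)\le\rho/2$, and Lemma~\ref{best}(i) gives
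\[
c_k(\mu)\ge c_k\bigl(b_0-\tfrac12\bigr)\ge\frac{2f-\rho/2}{2f/\rho-1/2}=\rho .
\]
Hence the extremal graph belongs to $\Ex(n,F_k)$ if and only if $\lceil n/2\rceil\ge r+2f/\rho$, which is the stated condition.

Finally, let $k\ge11$. The even number $4f+2k-4$ is then at least $36k$. So the conclusion of Theorem~\ref{CFTZ} fails at this order and holds at every larger one. The least $N$ is therefore $4f+2k-3$, as claimed. \qed

\end{document}
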